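\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal strong approximation for continued fraction convergents in $\mathrm{SL}(2,\mathbb{Z}_m)$, uniformly in the modulus}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} convergents mod $m$, almost sure invariance principle,\\ Koml\'os--Major--Tusn\'ady approximation, martingale, expander}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P_n$ be the matrix formed by two consecutive continued fraction convergents of a random real number, reduced mod $m$. Borda approximated the sums $\sum_{n \le N} f(P_n)$ by a Wiener process with error $O(N^{1/2-\eta})$, for a fixed modulus and a Lipschitz density. We obtain the almost sure error $O(\log N)$ for every density. For Lipschitz densities we prove an inequality of Koml\'os--Major--Tusn\'ady type with error $O(\log N+\log m)$, valid for all moduli. Both logarithms are necessary. We also find all $f$ with zero asymptotic variance. This disproves a conjecture of Borda, and confirms it for functions of a single convergent. The main tool is a strong approximation theorem for martingales with logarithmic error.
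\end{abstract}

\section{Introduction}

Let $\alpha=[0;a_1,a_2,\ldots]$ be a random number in $[0,1]$ with convergents $p_n/q_n$. The size of $p_n$ and $q_n$ is described in great detail by metric number theory \cite{IK}. This paper is about their residues modulo an integer $m \ge 2$. Sz\"usz \cite{SZ} proved that for a.e.\ $\alpha$, the indices $n$ with $q_n \equiv a \pmod m$ have density
\[ \nu_a = \frac{1}{m} \prod_{p \mid \gcd(a,m)} \left( 1-\frac1p \right) \prod_{p \mid m} \left( 1-\frac{1}{p^2} \right)^{-1} . \]
After related work of Moeckel \cite{MO}, Jager and Liardet \cite{JL} showed more generally that
\[ P_n = \begin{pmatrix} p_{n-1} & p_n \\ q_{n-1} & q_n \end{pmatrix} \pmod m \]
is almost surely equidistributed in the group $G=G_1 \cup G_{-1}$. Here $G_{\pm 1}$ is the set of $2 \times 2$ matrices over $\mathbb{Z}_m$ with determinant $\pm 1$.

For $f: G \to \mathbb{R}$, let $E_f$ and $\|f\|_2$ be its mean and its $L^2$ norm under the uniform probability measure on $G$. Let $\bar f$ be obtained from $f$ by subtracting its mean on each of $G_1$ and $G_{-1}$. With $\lambda$ the Lebesgue measure, put
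\[ S_f(t) = \sum_{1 \le n \le t} f(P_n) - E_f t, \qquad \sigma_f^2 = \lim_{N \to \infty} \frac1N \int_0^1 S_f(N)^2 \dd \lambda . \]
Borda \cite[Theorem 1]{BO} proved the functional central limit theorem (CLT) for $S_f$ when $m$ is fixed and $\alpha$ has a distribution $\mu \ll \lambda$. When the density of $\mu$ is Lipschitz, he also constructed a standard Wiener process $W$ with
\begin{equation}\label{borda}
S_f(t) = \sigma_f W(t) + O(t^{1/2-\eta}) \quad \textrm{a.s.}
\end{equation}
for some $\eta>0$. He conjectured that $\sigma_f=0$ only if $\bar f=0$.

Much better rates than \eqref{borda} are known for a fixed dynamical system. For H\"older observables of nonuniformly expanding maps with exponential tails, Korepanov \cite{KO} obtained the error $o(t^{\varepsilon})$, and Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} obtained $O(\log^2 t)$. Li and Wu \cite{LW} recently proved $o(t^\varepsilon)$ for vector-valued observables. The optimal error $O(\log t)$ of Koml\'os, Major and Tusn\'ady \cite{KMT} for independent summands was extended to geometrically ergodic Markov chains by Merlev\`ede and Rio \cite{MR}, and to regenerative processes by Bashtova and Shashkin \cite{BS}. Regeneration is a possible route to $O(\log t)$ in \eqref{borda} for each fixed $m$. Its constants, however, depend on the time the process needs to forget its state, and this time is unbounded as $m$ grows.

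Our main result gives the optimal rate for all moduli at once, and its almost sure part needs no regularity of the density. Wiener processes are always standard, and are constructed on an extension of the probability space. For $\sigma_f>0$, let
\[ K_f = \|f\|_\infty \log \left( 2+\frac{\|\bar f\|_2}{\sigma_f} \right) . \]

\begin{thm}\label{main} There is an absolute constant $C$ with the following property. Let $m \ge 2$, let $f: G \to \mathbb{R}$ satisfy $\sigma_f>0$, and let $\alpha$ have any distribution $\mu \ll \lambda$. Then there is a Wiener process $W$ for which the following hold.
\begin{enumerate}
\item[(i)] Almost surely,
\[ \limsup_{t \to \infty} \frac{|S_f(t)-\sigma_f W(t)|}{\log t} \le C K_f . \]
\item[(ii)] If the density of $\mu$ is Lipschitz with constant $D$, then for all $N \ge 1$ and $x \ge 0$,
\begin{equation}\label{kmt}
\PP \left( \sup_{0 \le t \le N} |S_f(t)-\sigma_f W(t)| > C K_f \big( \log ((1+D)mN) + x \big) \right) \le e^{-x} .
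\end{equation}
\end{enumerate}
\end{thm}

The next theorem settles the case $\sigma_f=0$, and evaluates $K_f$ in the case of most arithmetic interest. Call $v: G \to \mathbb{R}$ a \emph{column function} if $v(g)$ depends only on $\det g$ and on the second column of $g$. Thus $v(P_n)$ depends only on $(p_n,q_n) \pmod m$ and the parity of $n$. Let $J=\left( \begin{smallmatrix} 0&1\\1&0 \end{smallmatrix} \right)$.

\begin{thm}\label{variance} Let $m \ge 2$ and $f: G \to \mathbb{R}$.
\begin{enumerate}
\item[(i)] We have $\sigma_f=0$ if and only if $f(g)=E_f+v(g)-v(gJ)$ with a column function $v$. In this case $S_f(N)=v(P_N)-v(P_0)$ for all $N \in \mathbb{N}$.
\item[(ii)] If $f$ is a column function, then $\sigma_f \asymp \|\bar f\|_2$ with absolute constants. In particular, $K_f \asymp \|f\|_\infty$ unless $\bar f=0$.
\end{enumerate}
\end{thm}

By (i), the indicator of $m \mid q_n$ minus the indicator of $m \mid q_{n-1}$ is a counterexample to Borda's conjecture, and telescoping is the only source of counterexamples. By (ii), the conjecture holds for column functions. As an illustration, let $\alpha$ be uniformly distributed. For all $m$, $a$ and $N$, with probability at least $1-1/N$ we have
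\[ |\{ 1 \le n \le N : q_n \equiv a \pmod m \}| = \nu_a N + \sigma W(N) + O(\log (mN)), \qquad \sigma^2 \asymp \nu_a , \]
with absolute implied constants. This count is therefore asymptotically normal whenever $\nu_a N/\log^2 (mN) \to \infty$.

Neither $\log N$ nor $\log m$ can be improved in \eqref{kmt}, and for general $f$ one cannot replace $K_f$ by $\|f\|_\infty$.

\begin{thm}\label{lower} Let $\alpha$ have distribution $\lambda$.
\begin{enumerate}
\item[(i)] If $\sigma_f>0$, then every Wiener process $W$ satisfies
\[ \limsup_{t \to \infty} \frac{|S_f(t)-\sigma_f W(t)|}{\log t} \ge \frac{\sigma_f^2}{8 \|f\|_\infty} \quad \textrm{a.s.} \]
\item[(ii)] For all large $m$ there is a column function $f$ with $\|f\|_\infty=1$ and $\sigma_f \asymp 1$ such that for $n=\lfloor \frac12 \log m \rfloor$ and every Wiener process $W$, we have $|S_f(n)-\sigma_f W(n)| \ge \frac13 \log m$ with probability $1-o(1)$ as $m \to \infty$.
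\item[(iii)] For every $B>0$ there are $m$ and $f$ with $\sigma_f>0$ such that no Wiener process satisfies \eqref{kmt} for all $N$ and $x$ with $D=0$ and with $B\|f\|_\infty$ in place of $CK_f$.
\end{enumerate}
\end{thm}

We do not know the least possible growth of the factor $K_f/\|f\|_\infty$; part (iii) only shows that it cannot be bounded. Our results do give the exact range of moduli for the functional CLT. Let $m$ and the column function $f$ depend on $N$, with $\|f\|_\infty \le 1$ and $\|\bar f\|_2 \gg 1$. By \eqref{kmt}, the process $S_f(tN)/(\sigma_f \sqrt N)$, $t \in [0,1]$, converges in distribution under $\lambda$ to a Wiener process if $\log m=o(\sqrt N)$. The example behind Theorem \ref{lower} (ii) shows that this condition cannot be weakened.

Theorem \ref{main} rests on a strong approximation theorem for martingales, which is stated in Section \ref{martsection} and proved in Section \ref{couplingsection}. Uniformity in $m$ comes from Selberg's theorem, recalled in Section \ref{groupsection}. We prove Theorems \ref{main} and \ref{variance} in Section \ref{Pnsection}, and Theorem \ref{lower} in Section \ref{lowersection}. The letters $C,c$ denote positive constants that may change from line to line. They and all implied constants are absolute unless we say otherwise.

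\section{A strong approximation theorem for martingales}\label{martsection}

The Skorokhod embedding represents a martingale as a Wiener process sampled at random times. The fluctuation of these times limits the resulting approximation to about $n^{1/4}$. We show that the times can be prescribed, at the cost of a logarithmic error.

\begin{thm}\label{mart} Let $(\beta_k,\tau_k)$, $k \ge 1$, be adapted to a filtration $(\mathcal{F}_k)_{k \ge 0}$. Assume that for some $\kappa \ge 1$ and all $k$, almost surely
\begin{equation}\label{hyp}
\tau_k \ge 1, \quad \E (\beta_k \mid \mathcal{F}_{k-1}) = \E (\beta_k^2-\tau_k \mid \mathcal{F}_{k-1})=0, \quad \E \big( e^{(|\beta_k|+\tau_k)/\kappa} \mid \mathcal{F}_{k-1} \big) \le 2 .
\end{equation}
Let $M_n=\sum_{k=1}^n \beta_k$ and $A_n=\sum_{k=1}^n \tau_k$. Then there is a Wiener process $W$ such that
\[ \PP (|M_n-W(A_n)|>x) \le (2n)^C e^{-cx} \qquad \textrm{for all } n \ge 1, \ x \ge 0, \]
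where $C$ and $c$ depend only on $\kappa$.
\end{thm}

With $\tau_k=1$ this contains the theorem of Koml\'os, Major and Tusn\'ady for i.i.d.\ variables with an exponential moment, which we do not use. The clock $A_n$ need not be predictable. This freedom will let us keep it close to a constant multiple of the number of partial quotients read.

The proof replaces the increments one at a time, as in Lindeberg's method for martingales \cite{BOL}. Each replacement is compensated by a perturbation of the whole future Wiener path, of size about $1/t$ at distance $t$. We obtain the perturbation from time inversion and the innovation theorem of filtering theory \cite[Chapter 7]{LS}. This device is closely related to Eldan's stochastic localization \cite{EL}, which was used for couplings in the CLT by Eldan, Mikulincer and Zhai \cite{EMZ}.

\section{The group $\mathrm{SL}(2,\mathbb{Z}_m)$}\label{groupsection}

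Let
\[ R=\begin{pmatrix} 1&1\\0&1 \end{pmatrix}, \qquad L=JRJ=\begin{pmatrix} 1&0\\1&1 \end{pmatrix}, \qquad h(a)=JR^a=\begin{pmatrix} 0&1\\1&a \end{pmatrix} . \]
Then $P_0=I$, $P_n=P_{n-1}h(a_n)$ and $h(a)h(b)=L^aR^b$. Two elements $g,g'$ of $G$ have the same determinant and the same second column if and only if $g^{-1}g'$ is a power of $L$. Hence $v$ is a column function if and only if $v(gL)=v(g)$ for all $g$. Since $P_nJ=P_{n-1}L^{a_n}$, every column function satisfies
\begin{equation}\label{shift}
v(P_nJ)=v(P_{n-1}) .
\end{equation}
We write $f(\cdot\, \gamma)$ for the function $g \mapsto f(g\gamma)$.

\begin{lem}\label{selberg} If $f=\bar f$, then
\[ \|f\|_2 \ll \|f(\cdot\, L)-f\|_2+\|f(\cdot\, R)-f\|_2, \qquad \Big\| \sum_{a,b \in \{1,2\}} f(\cdot\, L^aR^b) \Big\|_2 \le (4-c)\|f\|_2 . \]
\end{lem}

\begin{proof} By Selberg's theorem \cite{SE}, the Cayley graphs of $\mathrm{SL}(2,\mathbb{Z}_m)$, $m \ge 2$, with the generators $L^{\pm 1}, R^{\pm 1}$ form a family of expanders; see \cite[Section 4.4]{LU}. Applied on each coset of $G_1$, this is the first inequality. For the second, let $f_1=f(\cdot\, R)$. The norm in question equals that of $f_1+f_1(\cdot\, L)+f_1(\cdot\, R)+f_1(\cdot\, LR)$. All four terms have norm $\|f\|_2$, and two of them are at distance $\gg \|f\|_2$ from each other. The parallelogram law gives the claim.
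\end{proof}

\section{Coupling a martingale with a Wiener process}\label{couplingsection}

In this section constants may depend on $\kappa$. We use two standard bounds, which follow from Brownian scaling and Gaussian tail estimates. For $K,n \ge 1$ and $\varepsilon>0$,
\begin{align}
\PP \big( |W(t)|>\varepsilon K^{1/3} \max\{t,K\}^{2/3} \textrm{ for some } t \ge 0 \big) &\ll e^{-c\varepsilon^2K}, \label{growth} \\
\PP \big( |W(t+K)-W(t)|>K \textrm{ for some } 0 \le t \le nK \big) &\ll n e^{-cK} . \label{modulus}
\end{align}
The following lemma carries out a single replacement.

\begin{lem}\label{onestep} Let $(\beta,\tau)$ satisfy \eqref{hyp} with respect to a $\sigma$-algebra $\mathcal{F}$. Suppose that given $\mathcal{F}$, $\beta$ and $\tau$, the process $Y(t)$, $t \ge 0$, is a Wiener process conditioned on $Y(\tau)=\beta$. Then there is a Wiener process $W$ independent of $\mathcal{F}$ with the following property. For every $K \ge 1$, outside an event of probability $O(e^{-cK})$, we have for all $t \ge K$
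\begin{equation}\label{step}
|Y(t)| \le K^{1/3}t^{2/3} \qquad \textrm{and} \qquad |Y(t)-W(t)| \ll t \int_t^\infty \frac{s+Y(s)^2}{s^4} \dd s .
\end{equation}
\end{lem}

\begin{proof} Put $Z(u)=uY(1/u)$ and $Z(0)=0$. Given $\mathcal{F},\beta,\tau$, this is a Wiener process conditioned on $Z(1/\tau)=\beta/\tau$. It is thus a Wiener process plus $\int_0^u H(v) \dd v$, with the drift of the Brownian bridge
\[ H(u)=\frac{\beta-\tau Z(u)}{1-\tau u} \mathbf{1}_{\{\tau u<1\}} . \]
For $u<1/\tau$, the variable $H(u)$ is conditionally normal with mean $\beta$ and variance $\tau^2u/(1-\tau u)$. Therefore
\begin{equation}\label{drift}
\E \left( \int_0^\infty |H(u)| \dd u \,\Big|\, \mathcal{F},\beta,\tau \right) \le |\beta|+2 .
\end{equation}
Let $\mathcal{Z}_u$ be generated by $\mathcal{F}$ and $Z(v)$, $v \le u$. The innovation process
\[ \widehat W(u)=Z(u)-\int_0^u \E (H(v) \mid \mathcal{Z}_v) \dd v \]
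is a continuous $(\mathcal{Z}_u)$-martingale with quadratic variation $u$. By L\'evy's characterization it is a Wiener process independent of $\mathcal{F}$. The same is then true of $W(t)=t\widehat W(1/t)$, and
\begin{equation}\label{difference}
Y(t)-W(t)=t \int_0^{1/t} \E (H(u) \mid \mathcal{Z}_u) \dd u .
\end{equation}

Let $\delta=1/(4\kappa)$. We may assume that $K \ge 1/\delta$. Outside an event of probability $O(e^{-cK})$ we have $|\beta|+\tau \le \delta K/2$. Applying \eqref{growth} to the Wiener process $Y(\tau+t)-\beta$, we may also assume that $|Y(t)| \le \delta K^{1/3}t^{2/3}$ for all $t \ge K$. This gives the first claim, and shows that $|Z(u)| \le \delta$ for $u \le 1/K$.

We split $H(u)$ according to the event $E_u=\{\tau u \le 1/2\}$. On $E_u$, the law of $Z$ on $[0,u]$ given $\mathcal{F},\beta,\tau$ has density $\Lambda(u,Z(u))$ with respect to the Wiener measure, where
\[ \Lambda(u,z)=\frac{1}{\sqrt{1-\tau u}} \exp \left( \frac{2\beta z-\tau z^2-\beta^2u}{2(1-\tau u)} \right) . \]
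Moreover, $H(u)=(\partial_z\Lambda/\Lambda)(u,Z(u))$. Let $\rho$ be the conditional law of $(\beta,\tau)$ given $\mathcal{F}$. Bayes' formula gives
\begin{equation}\label{bayes}
\E (H(u)\mathbf{1}_{E_u} \mid \mathcal{Z}_u) = \PP(E_u \mid \mathcal{Z}_u) \, \frac{\int_{E_u} \partial_z\Lambda(u,z) \dd\rho}{\int_{E_u} \Lambda(u,z) \dd\rho} \bigg|_{z=Z(u)} .
\end{equation}
Let $u,|z| \le \delta$. The set $\{|\beta|+\tau \le \kappa \log 4\}$ lies in $E_u$ and has $\rho$-measure at least $1/2$, so the denominator is $\gg 1$. On $E_u$ we have $\Lambda \le \sqrt2 e^{|\beta|/(2\kappa)}$, and both $\partial_u\partial_z\Lambda$ and $\partial_z^3\Lambda$ are $O((|\beta|+\tau)^3\Lambda)$. Taylor's formula at the origin yields
\[ \partial_z\Lambda(u,z)=\beta+(\beta^2-\tau)z+O \left( (u+z^2)(|\beta|+\tau)^3e^{|\beta|/(2\kappa)} \right) . \]
The first two terms have $\rho$-mean zero. Their integral over the complement $E_u^c$ is $O(u)$, as $\mathbf{1}_{E_u^c} \le 2\tau u$. Thus \eqref{bayes} is $O(u+Z(u)^2)$ for $u \le 1/K$. After the substitution $s=1/u$, its contribution to \eqref{difference} is bounded as in \eqref{step}.

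Finally, by \eqref{drift},
\[ \E \int_0^{1/K} |\E (H(u)\mathbf{1}_{E_u^c} \mid \mathcal{Z}_u)| \frac{\mathrm{d}u}{u^2} \le \E \left( 4\tau^2(|\beta|+2)\mathbf{1}_{\{\tau>K/2\}} \right) \ll e^{-cK} . \]
Outside an event of probability $O(e^{-cK})$ this integral is at most $1$. The contribution of $E_u^c$ to \eqref{difference} is then at most $1/t=2t\int_t^\infty s^{-3} \dd s$ for all $t \ge K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mart}] It is enough to construct, for each $N$, a coupling that satisfies the claim for $n \le N$. Indeed, the joint laws of $(M_k,A_k)_{k \ge 1}$ and $W$ have fixed marginals, so they are tight. The events in the claim are open, so every weak limit point satisfies the claim for all $n$.

Let $W_N$ be a Wiener process independent of $\mathcal{F}_N$. Suppose that a Wiener process $W_k$ independent of $\mathcal{F}_k$ has been defined, where $1 \le k \le N$. Using new randomness, let $Y_k$ be a Brownian bridge from $0$ to $\beta_k$ on $[0,\tau_k]$, and set $Y_k(\tau_k+t)=\beta_k+W_k(t)$. Lemma \ref{onestep} applied to $Y_k$ gives a Wiener process $W_{k-1}$ independent of $\mathcal{F}_{k-1}$. We take $W=W_0$. The paths $V_k(s)=M_k+W_k(s-A_k)$, $s \ge A_k$, satisfy $V_0=W$ and
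\begin{equation}\label{paths}
V_k(s)=M_{k-1}+Y_k(s-A_{k-1}), \qquad V_k(s)-V_{k-1}(s)=(Y_k-W_{k-1})(s-A_{k-1}) .
\end{equation}

Fix $n \le N$ and an integer $K \ge \log(2n)$. We show that $M_n-W(A_n)=O(K)$ outside an event of probability at most $(2n)^Ce^{-cK}$, which proves the theorem. Discarding an event of probability $O(ne^{-cK})$, we assume that $\tau_k \le K$ and that \eqref{step} holds for $Y_k,W_{k-1}$, for all $k \le n$. By \eqref{modulus} we may also assume that $|W_n(K)| \le K$ and $|W(A_n+K)-W(A_n)| \le K$. It remains to estimate $V_n-V_0$ at the point $A_n+K$.

We use \eqref{step} twice. Let $d_k=A_n-A_{k-1}$, so that $d_k \ge n-k+1$. Inserting the first bound in \eqref{step} into the second, we get
\[ |V_k(A_n+r)-V_{k-1}(A_n+r)| \ll K^{2/3}(d_k+r)^{-2/3}, \qquad r \ge K . \]
We sum this over the indices $k+1,\ldots,n$. By \eqref{paths},
\[ Y_k(d_k+r)=M_n-M_{k-1}+W_n(r)+O \big( K^{2/3}d_k^{1/3} \big), \qquad r \ge K . \]
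Inserting this sharper estimate into \eqref{step} shows that $|V_k(A_n+K)-V_{k-1}(A_n+K)|$ is
\[ \ll \frac{1}{d_k+K}+\frac{K^{4/3}}{(d_k+K)^{4/3}}+\frac{(M_n-M_{k-1})^2}{(d_k+K)^2}+\int_K^\infty \frac{W_n(r)^2}{(d_k+r)^3} \dd r . \]
Summing over $k \le n$, we arrive at $|V_n(A_n+K)-V_0(A_n+K)| \ll K+Q_1+Q_2$, where
\[ Q_1=\sum_{k=1}^n \frac{(M_n-M_{k-1})^2}{(n-k+K)^2}, \qquad Q_2=\int_1^\infty W_n(r)^2 \min \{ r^{-2},nr^{-3} \} \dd r . \]

We have $\E Q_2=1+\log n$. By Hardy's inequality $\int_0^\infty y(r)^2r^{-2} \dd r \le 4\int_0^\infty y'(r)^2 \dd r$, the seminorm $\sqrt{Q_2}$ is at most $2$ on the Cameron--Martin unit ball. Gaussian concentration therefore gives $\PP(Q_2>CK) \le e^{-K}$.

To treat $Q_1$, partition $\{1,\ldots,n\}$ into the blocks $I_i=\{ k : 2^iK \le n-k+K<2^{i+1}K \}$, $0 \le i \le \log_2 n$. Let $\xi_i$ be the maximum of $(\sum_{k \in I}\beta_k)^2/(2^iK)$ over all intervals $I \subseteq I_i$. As $|I_i| \le 2^iK$,
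\[ Q_1 \le \sum_i \Big( \sum_{l \le i} 2^{(l-i)/2}\xi_l^{1/2} \Big)^2 \ll \sum_i \xi_i . \]
By \eqref{hyp}, $\E(e^{z\beta_k} \mid \mathcal{F}_{k-1}) \le e^{Cz^2}$ for $|z| \le c$. Conditionally on the past before the block $I_i$, Doob's inequality thus bounds the probability of $\xi_i>y$ by $2e^{-cy}$ for $0 \le y \le K$. With a smaller $c$, the conditional expectation of $\exp(c\min\{\xi_i,K\})$ is at most $C$. Conditioning on the blocks successively,
\[ \PP \Big( \sum_i \xi_i \ge K \Big) = \PP \Big( \sum_i \min\{\xi_i,K\} \ge K \Big) \le C^{1+\log_2 n}e^{-cK} . \]
Hence $Q_1+Q_2 \ll K$ outside an event of the permitted probability.
\end{proof}

\section{The sequence $P_n$}\label{Pnsection}

\subsection{Preliminaries}

For $s \in [0,1]$, let $\lambda_s$ have density $(1+s)/(1+sx)^2$ on $[0,1]$, so that $\lambda_0=\lambda$. Given $X_0=(g,s) \in G \times [0,1]$, let $\alpha$ have distribution $\lambda_s$, and define
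\[ X_n=(g_n,s_n)=\left( g_{n-1}h(a_n), \frac{1}{a_n+s_{n-1}} \right) . \]
By the Brod\'en--Borel--L\'evy formula \cite[Chapter 1]{IK}, the law of $[0;a_{n+1},a_{n+2},\ldots]$ given $a_1,\ldots,a_n$ is $\lambda_{s_n}$. Thus $X_n$ is a Markov chain. The product $\pi$ of the uniform measure on $G$ and the Gauss measure $\mathrm{d}s/((1+s)\log 2)$ is stationary. If $X_0=(I,0)$, then $\alpha$ has distribution $\lambda$ and $g_n=P_n$.

For $\mathbf{b} \in \mathbb{N}^n$, let $\omega_{\mathbf{b}}(s)=\lambda_s((a_1,\ldots,a_n)=\mathbf{b})$. The logarithmic derivative in $s$ of the density of $\lambda_s$ is at most $1/(1+s)$ in absolute value. Also $|\partial s_n/\partial s_0| \le q_n^{-2}$. Consequently
\begin{equation}\label{distortion}
\lambda_s \le 2\lambda_{s'}, \qquad |\omega_{\mathbf{b}}'| \le \omega_{\mathbf{b}}, \qquad |\partial s_n/\partial s_0| \le 2^{1-n} .
\end{equation}

For functions $\phi$ on $G \times [0,1]$ we use the norm $\|\phi\|=[\phi]_0+[\phi]_1$, where
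\[ [\phi]_0=\sup_s \|\phi(\cdot,s)\|_2, \qquad [\phi]_1=\sup_{s \neq s'} \frac{\|\phi(\cdot,s)-\phi(\cdot,s')\|_2}{|s-s'|} . \]
Functions on $G$ are regarded as constant in $s$. Let $\phi^*(g)=\sup_s|\phi(g,s)|$. Since $\phi^*(g) \le |\phi(g,0)|+\int_0^1|\partial_s\phi(g,s)| \dd s$ and $|G| \le 2m^3$,
\begin{equation}\label{star}
\|\phi^*\|_2 \le \|\phi\|, \qquad \|\phi\|_\infty \ll m^{3/2}\|\phi\| .
\end{equation}
Let $\Pi\phi$ be the conditional expectation of $\phi$ under $\pi$ given $\det g$.

It is useful to consider sums $S_n=\sum_{k=1}^n F(g_{k-1},a_k)$ with any bounded $F: G \times \mathbb{N} \to \mathbb{R}$. Put
\[ \|F\|_2^2=\sum_{a=1}^\infty \frac{\|F(\cdot,a)\|_2^2}{a(a+1)}, \qquad \T_F\phi(g,s)=\sum_{a=1}^\infty \omega_a(s)F(g,a)\,\phi \left( gh(a),\frac{1}{a+s} \right) . \]
The transition operator of the chain is $\T=\T_1$. It commutes with $\Pi$, and it acts on functions of $\det g$ by exchanging the values on $G_1$ and $G_{-1}$. As $\omega_a(0)=1/(a(a+1))$, the bounds \eqref{distortion} and the Cauchy--Schwarz inequality give
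\begin{equation}\label{TF}
\|\T_F\phi\| \ll \|F\|_\infty\|\phi\|, \qquad \|\T_F1\| \ll \|F\|_2, \qquad \|\Pi\T_F\phi\|_\infty \ll \|F\|_2\|\phi\| .
\end{equation}
We call $F$ \emph{centered} if $\Pi\T_F1=0$.

\subsection{A Gauss--Kuzmin--L\'evy theorem uniform in the modulus}

The exponential rate in the Gauss--Kuzmin--L\'evy theorem of \cite{BO} is a negative power of $m$. We need an absolute one. The use of expansion to bound congruence transfer operators is due to Bourgain, Gamburd and Sarnak \cite{BGS}; see also Magee, Oh and Winter \cite{MOW}. Our case has a short proof.

\begin{lem}\label{gap} We have $\|\T^n(\phi-\Pi\phi)\| \ll e^{-cn}\|\phi\|$ for all $n \ge 0$.
\end{lem}

\begin{proof} If $\phi$ depends only on $\det g$ and $s$, this is the classical spectral gap of the Perron--Frobenius operator of the Gauss map on Lipschitz functions \cite[Chapter 2]{IK}. We may thus assume that $\phi(\cdot,s)$ has mean zero on $G_1$ and on $G_{-1}$ for every $s$. This property is preserved by $\T$. We have
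\begin{equation}\label{words}
\T^n\phi(g,s)=\sum_{\mathbf{b} \in \mathbb{N}^n} \omega_{\mathbf{b}}(s)\,\phi(gh(\mathbf{b}),s_n),
\end{equation}
where $h(\mathbf{b})=h(b_1)\cdots h(b_n)$, and $s_n$ is computed from $s$ and $\mathbf{b}$. By \eqref{distortion},
\[ [\T^n\phi]_1 \le [\phi]_0+2^{1-n}[\phi]_1 . \]

Let $n \ge 3$, and consider the words $\mathbf{b}=(a,b,\mathbf{c})$ with $a,b \in \{1,2\}$. They satisfy $\omega_{\mathbf{b}}(s) \ge \eta\,\omega_{\mathbf{c}}(0)$ with an absolute $\eta>0$. Moreover, $s_n$ is within $2^{3-n}$ of a point $t_{\mathbf{c}}$ that depends only on $\mathbf{c}$. Split off the weight $\eta\,\omega_{\mathbf{c}}(0)$ from each such term of \eqref{words}, and replace $s_n$ by $t_{\mathbf{c}}$ in that part. For each $\mathbf{c}$, apply the second inequality of Lemma \ref{selberg} to $g \mapsto \phi(gh(\mathbf{c}),t_{\mathbf{c}})$. The remaining weights have sum $1-4\eta$. We obtain
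\[ [\T^n\phi]_0 \le (1-\varepsilon)[\phi]_0+2^{3-n}[\phi]_1 \]
with an absolute $\varepsilon>0$. Hence for a large absolute $n$, the operator $\T^n$ contracts the norm $[\phi]_0+(\varepsilon/2)[\phi]_1$ by the factor $1-\varepsilon/2$.
\end{proof}

We derive three consequences: a bound for exponential moments, a drift function, and a change of the initial distribution.

\begin{lem}\label{bernstein} There is an absolute $c_0>0$ such that for centered $F$ with $\|F\|_\infty \le 1$ and for $|z| \le c_0$, the function $\phi_n(g,s)=\E(e^{zS_n} \mid X_0=(g,s))$ satisfies $\|\phi_n\| \ll \exp(Cz^2\|F\|_2^2n)$.
\end{lem}

\begin{proof} Let $H=e^{zF}-1$ and $\eta=|z|\|F\|_2$, so that $\phi_{n+1}=\T\phi_n+\T_H\phi_n$. By Lemma \ref{gap}, the seminorm $|\phi|_*=\sum_{j \ge 0}\|\T^j(\phi-\Pi\phi)\|$ is comparable to $\|\phi-\Pi\phi\|$, and $|\T\phi|_* \le (1-c)|\phi|_*$. We have $\T_H\Pi\phi=(\T\Pi\phi)(\T_H1)$ and $\|H\|_2 \ll \eta$. Since $F$ is centered, $\Pi\T_H1=\Pi\T_{H-zF}1=O(\eta^2)$. By \eqref{TF}, the numbers $x_n=\|\Pi\phi_n\|_\infty$ and $y_n=|\phi_n|_*$ therefore satisfy
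\[ x_{n+1} \le (1+C\eta^2)x_n+C\eta y_n, \qquad y_{n+1} \le C\eta x_n+(1-c+C|z|)y_n , \]
with $x_0=1$ and $y_0=0$. If $c_0$ is small, induction gives $x_n \le (1+C'\eta^2)^n$ and $y_n \le (2C/c)\eta(1+C'\eta^2)^n$, where $C'=C+2C^2/c$.
\end{proof}

\begin{lem}\label{lyapunov} There is an absolute $r \in \mathbb{N}$ with the following property. For every $H: G \to [1,\infty)$ with $\|H\|_2 \le b$ there is a function $V \ge H$ on $G$ such that $\|V\|_2 \le 2b$ and $\T^rV(g,s) \le V(g)/2+6b$ for all $g,s$.
\end{lem}

\begin{proof} Choose $r$ so that $\|\T^r(\phi-\Pi\phi)\| \le \|\phi\|/8$ for all $\phi$. Consider the monotone map
\[ \Phi(V)=H+2\max\{ 2\T^rV(\cdot,0)-6b, \, 0 \} . \]
If $\|V\|_2 \le 2b$, then $2\T^r\Pi V \le 2\sqrt2\|V\|_2 \le 6b$, and so $\|\Phi(V)\|_2 \le b+4\|\T^r(V-\Pi V)\| \le 2b$. The iterates $\Phi^j(H)$ thus increase to a fixed point $V \ge H$ with $\|V\|_2 \le 2b$. By \eqref{distortion}, $\T^rV(g,s) \le 2\T^rV(g,0) \le V(g)/2+6b$.
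\end{proof}

Gou\"ezel \cite{GO}, extending work of Korepanov, showed that almost sure invariance principles survive an absolutely continuous change of measure. We need a version that controls the dependence on $m$.

\begin{lem}\label{change} Let $\mu \ll \lambda$. There are random variables $\alpha,\alpha'$ with distributions $\mu,\lambda$, and an a.s.\ finite random index $n^*$, such that $P_n(\alpha)=P_n(\alpha')$ for all $n \ge n^*$. If the density of $\mu$ is Lipschitz with constant $D$, then $\PP(n^*>n) \ll (D+m^{3/2})e^{-cn}$.
\end{lem}

\begin{proof} Let $\delta_n$ be the total variation distance between the laws of $(P_j)_{j \ge n}$ under $\mu$ and $\lambda$. Goldstein's maximal coupling theorem \cite{GOL} provides a coupling in which, for every $n$, the two sequences agree from index $n$ on with probability $1-\delta_n$. So it is enough to estimate $\delta_n$.

Let $\varphi$ be the density of $\mu$, let $k=\lfloor n/2 \rfloor$, and let $\varphi_k$ be the conditional expectation of $\varphi$ under $\lambda$ given $a_1,\ldots,a_k$. For a measurable set $E$ of sequences in $G$, the function $\phi(g,s)=\PP((g_j)_{j \ge 0} \in E \mid X_0=(g,s))$ has $\|\phi\| \le 2$. By Lemma \ref{gap} and \eqref{star}, the probability of $(P_j)_{j \ge n} \in E$ under the density $\varphi_k$ is
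\[ \int_0^1 \varphi_k \, \T^{n-k}\phi(X_k) \dd\lambda = \Pi\phi(J^n)+O(m^{3/2}e^{-cn}) . \]
The same holds under the density $1$. Hence $\delta_n \ll \int_0^1|\varphi-\varphi_k| \dd\lambda+m^{3/2}e^{-cn}$. The integral tends to zero by martingale convergence, and it is at most $2^{1-k}D$ in the Lipschitz case.
\end{proof}

\subsection{The variance}

We apply Gordin's martingale approximation \cite{GOR} to the first two moments. For a centered $F$, define
\[ u=\sum_{j \ge 0}\T^j\T_F1, \qquad \psi=\T_{F^2}1+2\T_Fu, \qquad \sigma(F)^2=\int\psi \dd\pi, \]
\[ w=\sum_{j \ge 0}\T^j(\psi-\Pi\psi)+\frac12 \big( \Pi\psi-\sigma(F)^2 \big) . \]
Then $u-\T u=\T_F1$ and $w-\T w=\psi-\sigma(F)^2$. Lemma \ref{gap} and \eqref{TF} give
\begin{equation}\label{uw}
\|u\| \ll \|F\|_2, \qquad \|w\| \ll \|F\|_\infty^2, \qquad \sigma(F)^2 \ll \|F\|_2^2 .
\end{equation}
The two equations for $u$ and $w$ say that $S_n+u(X_n)$ and $S_n^2+2S_nu(X_n)+w(X_n)-\sigma(F)^2n$ are martingales. In other words, if
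\begin{equation}\label{MA}
M_n=S_n+u(X_n), \qquad A_n=\sigma(F)^2n+u(X_n)^2-w(X_n),
\end{equation}
then $M_n$ and $M_n^2-A_n$ are martingales for every initial distribution. We have $M_k-M_{k-1}=\Delta(X_{k-1},a_k)$, where
\[ \Delta(g,s,a)=F(g,a)+u \left( gh(a),\frac{1}{a+s} \right) -u(g,s) . \]
For the stationary chain, $\E\Delta(X_{k-1},a_k)^2=\E(A_k-A_{k-1})=\sigma(F)^2$. For every initial distribution, $\E S_n^2/n \to \sigma(F)^2$.

Given $f: G \to \mathbb{R}$, the function $F(g,a)=\bar f(gh(a))$ is centered, and $S_f(n)=S_n+O(\|f\|_\infty)$ when $g_0=I$. Hence $\sigma_f=\sigma(F) \ll \|\bar f\|_2$.

\begin{lem}\label{corrector} Let $f: G \to \mathbb{R}$ and $v=\sum_{j \ge 1}\T^j\bar f(\cdot,0)$. Then $v=\bar v$, and the function $F_\infty(g,a)=(\bar f+v)(gh(a))-v(g)$ satisfies $\|F_\infty\|_2 \ll \sigma_f$.
\end{lem}

\begin{proof} Each $\T^j\bar f(\cdot,0)$ is an average of right translates of $\bar f$, so $v=\bar v$. Let $F(g,a)=\bar f(gh(a))$, so that $v=u(\cdot,0)$. Fix $(g,s)$, let $\alpha$ have distribution $\lambda$, and use its partial quotients to define two sequences $X_n$ and $X_n'$ starting from $(g,s)$ and $(g,0)$. They give the same sums $S_n$. We have $\E_\lambda(S_n+u(X_n'))=v(g)$, and $u(X_n)-u(X_n') \to 0$ uniformly. Therefore
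\[ v(g)-u(g,s)=\sum_{k=1}^\infty \E_\lambda\Delta(X_{k-1},a_k) . \]
The conditional law of $a_k$ is given by the weights $\omega_a(s_{k-1}')$, whereas $\Delta(X_{k-1},a)$ has mean zero under the weights $\omega_a(s_{k-1})$. By \eqref{distortion} their ratio is $1+O(2^{-k})$, and $\lambda \le 2\lambda_s$. Thus
\[ |v(g)-u(g,s)| \ll \sum_{k=1}^\infty 2^{-k} \, \E_{\lambda_s}|\Delta(X_{k-1},a_k)| . \]
By stationarity, the $L^2(\pi)$ norm of the right-hand side is $O(\sigma_f)$. It follows that
\[ F_\infty(g_0,a_1)=\Delta(X_0,a_1)+(v-u)(X_1)-(v-u)(X_0) \]
has $L^2$ norm $O(\sigma_f)$ for the stationary chain. By \eqref{distortion}, this norm is comparable to $\|F_\infty\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}] Let $v$ be as in Lemma \ref{corrector}, and let $\phi=\bar f+v$.

\textbf{(i)} If $\sigma_f=0$, then $\phi(gJR^a)=v(g)$ for all $g$ and $a$. Taking $a=m$ gives $\phi(g)=v(gJ)$, that is, $\bar f(g)=v(gJ)-v(g)$. Also $v(gL)=\phi(gJR)=v(g)$, so $v$ is a column function. The function $e=f-E_f-\bar f$ depends only on the determinant, and $e(gJ)=-e(g)$. The column function $e/2-v$ gives the required representation. The converse and the formula for $S_f(N)$ follow from \eqref{shift}.

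\textbf{(ii)} It remains to show that $\|\bar f\|_2 \ll \sigma_f$. Write $f_1 \approx f_2$ for $\|f_1-f_2\|_2 \ll \sigma_f$. By Lemma \ref{corrector}, $\phi(\cdot\,JR) \approx v \approx \phi(\cdot\,JR^2)$. Hence $\phi(\cdot\,R) \approx \phi$ and $\phi(\cdot\,J) \approx v$. Since $LJ=JR$, we get $v(\cdot\,L) \approx v$. As $\bar f$ is a column function, this implies $\phi(\cdot\,L) \approx \phi$. Lemma \ref{selberg} now gives $\phi \approx 0$. Therefore $v \approx 0$ and $\bar f=\phi-v \approx 0$.
\end{proof}

\subsection{The invariance principle}

The functions $u$ and $w$ are bounded in $L^2$ uniformly in $m$, but we have no such pointwise bound. We therefore sample \eqref{MA} only at times when they are small.

\begin{lem}\label{balanced} Let $F$ be centered with $\|F\|_\infty \le 1$ and $0<\|F\|_2 \le B\sigma(F)$, and let $X_0=(I,0)$. There is a Wiener process $W$ such that
\[ \PP(|S_n-\sigma(F)W(n)|>x) \le (mn)^Ce^{-cx} \qquad \textrm{for all } n \ge 1, \ x \ge 0, \]
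where $C$ and $c$ depend only on $B$.
\end{lem}

\begin{proof} Write $\sigma=\sigma(F)$. For $\ell \in \mathbb{N}$ let $z=\min\{c_0,\|F\|_2^{-1}\ell^{-1/2}\}$, and put
\[ \phi_\pm(g,s)=\E \big( e^{\pm zS_\ell} \mid X_0=(g,s) \big), \qquad H=1+u^*+w^*+\phi_+^*+\phi_-^* . \]
By \eqref{star}, \eqref{uw} and Lemma \ref{bernstein}, $\|H\|_2 \le b$ with an absolute constant $b$, whatever the value of $\ell$. Let $b'=(24b)^2+24b$. We now take $\ell$ to be the least multiple of $r$ with $\sigma^2\ell \ge 2b'+1$. From here on constants may depend on $B$. Then $\sigma^2\ell \ll 1$ and $z \gg 1$.

Let $V$ be given by Lemma \ref{lyapunov}. Call a time $n \ge 0$ good if $r \mid n$ and $V(g_n) \le 24b$. At good times $|u(X_n)|$ and $\phi_\pm(X_n)$ are at most $24b$, and $|A_n-\sigma^2n| \le b'$. Let $n_0$ be the first good time. For $k \ge 1$ let $n_k$ be the first good time that is at least $n_{k-1}+\ell$, and let $e_k=n_k-n_{k-1}-\ell$. Let $\mathcal{F}_k$ be the $\sigma$-algebra of the chain up to time $n_k$.

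We have $\T^rV \le \frac34V$ wherever $V>24b$. So $(4/3)^jV(g_{jr})$ is a supermartingale up to the first good time, for every starting point. Also $\T^\ell V \le 24b$ wherever $V \le 24b$. Since $V \ge 1$, it follows that
\begin{equation}\label{returns}
\E (4/3)^{n_0/r} \le V(I) \ll m^{3/2}, \qquad \E \big( (4/3)^{e_k/r} \mid \mathcal{F}_{k-1} \big) \le 24b .
\end{equation}

Let $\beta_k=M_{n_k}-M_{n_{k-1}}$ and $\tau_k=A_{n_k}-A_{n_{k-1}}$. For fixed $m$ the increments of $M_n$ and $A_n$ are bounded, and $n_k$ has moments of all orders. Optional stopping thus gives the two identities in \eqref{hyp}. Further,
\[ 1 \le \tau_k \ll 1+e_k, \qquad |\beta_k| \le |S_{n_{k-1}+\ell}-S_{n_{k-1}}|+e_k+48b . \]
By \eqref{returns}, the bound $\phi_\pm(X_{n_{k-1}}) \le 24b$ and H\"older's inequality, the last condition in \eqref{hyp} holds with some $\kappa \ll 1$. Let $W'$ be the Wiener process given by Theorem \ref{mart}, and let $W(t)=W'(\sigma^2t)/\sigma$.

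Fix $n$ and $x \ge 1$. Outside an event of probability at most $(mn)^Ce^{-cx}$, we have
\begin{enumerate}
\item[(a)] $n_0 \le x$, and $e_k \le x$ for all $k \le n+1$, by \eqref{returns};
\item[(b)] $|M_{n_k}-M_{n_0}-W'(A_{n_k}-A_{n_0})| \le x$ for all $k \le n$, by Theorem \ref{mart};
\item[(c)] $|S_n-S_i| \le x$ for all $\max\{0,n-\ell\} \le i \le n$, by Lemma \ref{bernstein} and \eqref{star}.
\end{enumerate}
Choose $k \le n$ with $n_k \le n<n_{k+1}$, or $k=0$ if $n<n_0$. Then (a) and (c) give
\[ M_{n_k}-M_{n_0}=S_n+O(x), \qquad A_{n_k}-A_{n_0}=\sigma^2n+O(x) . \]
Outside a further event of probability $O(e^{-cx})$, the process $W'$ varies by at most $x$ within distance $Cx$ of the point $\sigma^2n$. Now (b) gives $S_n-\sigma W(n)=O(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] First let $\mu=\lambda$. We truncate the function $v$ of Lemma \ref{corrector}, and put
\[ v_j=\sum_{i=1}^j\T^i\bar f(\cdot,0), \qquad F(g,a)=(\bar f+v_j)(gh(a))-v_j(g) . \]
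We have $v_j=\bar v_j$, so $F$ is centered. Clearly $\|v_j\|_\infty \le j\|\bar f\|_\infty$, and Lemma \ref{gap} gives $\|v-v_j\|_2 \ll e^{-cj}\|\bar f\|_2$. By Lemma \ref{corrector}, a suitable $j \asymp \log(2+\|\bar f\|_2/\sigma_f)$ yields
\[ \|F\|_2 \ll \sigma_f, \qquad \|F\|_\infty \ll K_f, \qquad S_f(n)=S_n+O(K_f) . \]
In particular $\sigma(F)=\sigma_f$. Lemma \ref{balanced} applies to $F/\|F\|_\infty$ with an absolute $B$. We take a union bound over $n \le N$. Between consecutive integers $S_f$ varies by $O(\|f\|_\infty)$, the oscillation of $W$ has Gaussian tails, and $\sigma_f \ll \|f\|_\infty$. We obtain
\[ \PP \left( \sup_{0 \le t \le N}|S_f(t)-\sigma_fW(t)|>K_fx \right) \le (mN)^Ce^{-cx}, \]
which is (ii) for $\mu=\lambda$. The Borel--Cantelli lemma gives (i).

For a general $\mu \ll \lambda$, glue this coupling to the one in Lemma \ref{change} along $\alpha'$. The sums $S_f(t)$ for $\alpha$ and $\alpha'$ differ by at most $2\|f\|_\infty n^*$ for all $t$. Thus (i) follows from the finiteness of $n^*$, and (ii) follows from its tail bound.
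\end{proof}

\section{Lower bounds for the error}\label{lowersection}

\begin{proof}[Proof of Theorem \ref{lower} (i)] We use the classical argument based on Erd\H{o}s--R\'enyi increments \cite{ER}. Let $b=\sigma_f^2/(8\|f\|_\infty^2)$ and $\ell=\lfloor b\log N \rfloor$. By the Borel--Cantelli lemma, the largest of the independent increments $W(j\ell)-W((j-1)\ell)$, $j \le N/\ell$, is a.s.\ at least $(\sqrt{2b}-o(1))\log N$. The corresponding increment of $S_f$ is at most $2\|f\|_\infty\ell$. Hence
\[ 2\max_{n \le N}|S_f(n)-\sigma_fW(n)| \ge \left( \sigma_f\sqrt{2b}-2\|f\|_\infty b-o(1) \right) \log N = \left( \frac{\sigma_f^2}{4\|f\|_\infty}-o(1) \right) \log N . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (ii)] Represent the lower right entry of $g$ by an integer $q \in [0,m)$. Let $f(g)=1$ if $0<q<m/2$, let $f(g)=-1$ if $q>m/2$, and let $f(g)=0$ otherwise. Then $f(-g)=-f(g)$, so $E_f=0$ and $\bar f=f$. Since $\nu_a \ll 1/m$, we have $\|f\|_2 \to 1$, and $\sigma_f \asymp 1$ by Theorem \ref{variance}. Let $n=\lfloor \frac12\log m \rfloor$. L\'evy's theorem states that $(\log q_j)/j \to \pi^2/(12\log 2)<2$ a.e. So with probability $1-o(1)$ we have $q_n<m/2$, and then $S_f(j)=j$ for all $j \le n$. On the other hand, $W(n)=o(n)$ in probability.
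\end{proof}

If $\log m \ge \varepsilon\sqrt N$, the same example has $S_f(j)=j$ at $j=\lfloor \varepsilon\sqrt N/2 \rfloor=o(N)$ with probability $1-o(1)$. This rules out the functional CLT, as claimed in the Introduction.

\begin{proof}[Proof of Theorem \ref{lower} (iii)] We construct a bounded $f$ whose martingale part has rare large jumps. Let $k$ be a large integer. For a function $\phi$ on $\Gamma=\mathrm{GL}(2,\mathbb{Z})$, put
\[ \mathcal{E}(\phi)=\sum_{a=1}^\infty \frac{1}{a^2}\sum_{g \in \Gamma}(\phi(gR^a)-\phi(g))^2 . \]
Let $\theta(x)=\max\{k-|x|,0\}$. For $g=\left( \begin{smallmatrix} p'&p\\q'&q \end{smallmatrix} \right) \in \Gamma$, let $\phi_0(g)=\theta(p'/q')$ if $q' \neq 0$, and $\phi_0(g)=\theta(p/q)$ if $q'=0$. As $|p/q-p'/q'| \le 1$ when $qq' \neq 0$, we have $|\phi_0(g)-\phi_0(gJ)| \le 1$ for all $g$. The function $\phi_0$ is constant on all cosets $g\langle R \rangle$ except the four with $q'=0$. Thus
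\[ \mathcal{E}(\phi_0) \ll \sum_{a=1}^\infty \frac{k\min\{a,k\}^2}{a^2} \ll k^2 . \]

Next we cut off $\phi_0$. The symmetric random walk on $\mathbb{Z}$ with step probabilities proportional to $a^{-2}$ is recurrent by the Chung--Fuchs criterion, so finite sets have zero capacity for its Dirichlet form. Applying this on cosets of $\langle R \rangle$, we see that for every finite subset of $\Gamma$ there is a finitely supported function $\Gamma \to [0,1]$ which equals $1$ on that subset and has $\mathcal{E} \le 1$. Choose such functions $\chi_1,\ldots,\chi_k$ successively, with $\chi_1(R^j)=1$ for $|j| \le 2k$, and $\chi_{i+1}(g)=\chi_{i+1}(gJ)=1$ whenever $\chi_i(g)>0$. Their average $\chi$ satisfies $\mathcal{E}(\chi) \le 1$. Since $\chi_i(g) \le \chi_{i+1}(gJ)$, it also satisfies $|\chi(g)-\chi(gJ)| \le 1/k$. Hence $\phi=\phi_0\chi$ has finite support, and
\[ |\phi(g)-\phi(gJ)| \le 2, \qquad \mathcal{E}(\phi) \ll k^2, \qquad \phi(R^j)=\theta(j) \textrm{ for } |j| \le 2k . \]

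For large $m$, reduction mod $m$ is injective on $\operatorname{supp}\chi \cup (\operatorname{supp}\chi)J$. We transfer $\phi$ to $G$, extending it by zero, and define
\[ f(g)=\phi(g)-\phi(gJ), \qquad F(g,a)=\phi(gJR^a)-\phi(gJ) . \]
Then $\|f\|_\infty \le 2$, $E_f=0$, $F$ is centered, and $S_f(n)=S_n+O(k)$. By dominated convergence in the sum over $a$, we have $\limsup_{m \to \infty}|G|\|F\|_2^2 \le \mathcal{E}(\phi)$. Fix $m$ so large that $|G|\|F\|_2^2 \ll k^2$. Let $u$, $M_n$ and $\Delta$ belong to $F$. By \eqref{star} and \eqref{uw},
\begin{equation}\label{small}
\sigma_f^2=\sigma(F)^2 \ll \frac{k^2}{|G|}, \qquad \sum_{g \in G}u^*(g)^2 \ll k^2 .
\end{equation}

Thus $u^* \le k/8$ at all but $O(1)$ points of $G$. In particular, $u^*(R^i) \le k/8$ for some $|i| \le k/2$, and the set
\[ \mathcal{A}=\{ R^jJ : -2k \le j \le -k, \ u^*(R^jJ) \le k/8 \} \]
has at least $k/2$ elements. From $R^jJ \in \mathcal{A}$, the partial quotient $a=i-j$ leads to $R^i$. It has conditional probability $\gg k^{-2}$, and it gives $\Delta \ge \theta(i)-\theta(j)-k/4 \ge k/4$. This shows that $\sigma_f>0$.

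Let $z=k^{-3/4}$. For large $k$, the conditional expectation of $e^{z\Delta}$ is at least $e$ when the current matrix is in $\mathcal{A}$, and it is always at least $1$. Let $U_n$ be the number of $0 \le l<n$ with $P_l \in \mathcal{A}$. For $0<\gamma \le 1$ we get
\[ 1 \le \big( \E e^{z(M_n-M_0)-\gamma U_n} \big)^2 \le \E e^{2z(M_n-M_0)} \, \E e^{-2\gamma U_n} . \]
Apply Lemma \ref{bernstein} to the centered function $(g,a) \mapsto \overline{\mathbf{1}_{\mathcal{A}}}(g)$. For a small absolute $\gamma$ it gives
\[ \E e^{-2\gamma U_n} \ll m^{3/2}\exp \left( (-2\gamma+C\gamma^2)\frac{|\mathcal{A}|}{|G|}n \right) \le m^{3/2}\exp \left( -\frac{\gamma kn}{2|G|} \right) . \]
Consequently
\begin{equation}\label{liminf}
\liminf_{n \to \infty}\frac1n\log\E e^{2zS_f(n)} \ge \frac{\gamma k}{2|G|} .
\end{equation}

Suppose that \eqref{kmt} held with $D=0$ and with $B\|f\|_\infty$ in place of $CK_f$. If $k$ is so large that $16Bz \le 1$, this implies $\E\exp(4z|S_f(n)-\sigma_fW(n)|) \le 2(mn)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{small}, the left-hand side of \eqref{liminf} is then at most $4z^2\sigma_f^2 \ll k^{1/2}/|G|$. This is a contradiction for large $k$.
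\end{proof}

\end{document}
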